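\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{exm}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\disc}{\mathbb{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Unique tangents of weakly holomorphic maps]{A Short Proof of the Unique Tangent Cone Property for Weakly Holomorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Caniato and Rivi\`ere proved that a weakly holomorphic, locally approximable map from a manifold with a Lipschitz almost complex structure into a projective variety has a unique tangent map at every point. We deduce this from the monotonicity formula and the Poincar\'e inequality on the circle. A second short argument gives their theorem on the tangent cone of the associated cycle, with a logarithmic rate of convergence. Both proofs work for every closed symplectic target with a tame almost complex structure, and in particular for all closed almost K\"ahler targets.
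\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weakly holomorphic maps and their blow-ups}
Let $M$ be a smooth manifold without boundary, of dimension $2m\ge4$, and let $J$ be a Lipschitz almost complex structure on $M$. By a \textbf{tamed target} we mean a closed smooth almost complex manifold $(N,J_N)$ with a smooth closed $2$-form $\omega$ such that $\omega(V,J_NV)>0$ for all $V\neq0$. We give $N$ the metric defined by $|V|^2:=\omega(V,J_NV)$, for which $J_N$ is an isometry. We embed $N$ isometrically in some $\R^k$ and use this embedding to define Sobolev maps into $N$.

\begin{dfn}
A map $u\in W^{1,2}_{loc}(M,N)$ is \textbf{weakly holomorphic} if $du\circ J=J_N(u)\circ du$ almost everywhere. It is \textbf{locally approximable} if, near each point, it is a strong $W^{1,2}$-limit of smooth $N$-valued maps.
\end{dfn}

If smooth maps $u_j$ converge to $u$ in $W^{1,2}$, then the closed forms $u_j^*\omega$ converge to $u^*\omega$ in $L^1$. Hence every locally approximable map satisfies
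\begin{align}\label{closed}
d(u^*\omega)=0\qquad\text{in the sense of distributions.}
\end{align}
This is the only consequence of approximability that we need. It says that the current
\begin{align*}
\langle T_u,\zeta\rangle:=\int_M u^*\omega\wedge\zeta,\qquad\zeta\in\mathcal D^{2m-2}(M),
\end{align*}
is a cycle.

Fix $x_0\in M$ and a chart centred at $x_0$. The \textbf{blow-ups} of $u$ are the maps $u_r(x):=u(rx)$. Their weak $W^{1,2}_{loc}$-limits along sequences $r_j\to0^+$ are the \textbf{tangent maps} of $u$ at $x_0$. The push-forward of $T_u$ by $x\mapsto x/r$ is $T_{u_r}$, and the weak limits of the currents $T_{u_{r_j}}$ are the \textbf{tangent cones} of $T_u$ at $x_0$. We write $B_r\subset\C^m$ for the open ball of radius $r$ about the origin, and $B:=B_1$.

\subsection{The main results and earlier work}

\begin{thm}\label{thm map}
Let $N$ be a tamed target, and let $u\in W^{1,2}_{loc}(M,N)$ be weakly holomorphic and satisfy \eqref{closed}.

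Then the tangent map of $u$ at any $x_0\in M$ is unique. More precisely, in any chart centred at $x_0$ the whole family $u_r$ converges to a map $u_\infty$ as $r\to0^+$, strongly in $L^2_{loc}$ and weakly in $W^{1,2}_{loc}$.
\end{thm}

\begin{thm}\label{thm cone}
Under the same hypotheses, $T_u$ has a unique tangent cone $T_\infty$ at $x_0$. Moreover, in a chart in which $J(0)$ is multiplication by $i$, there is a constant $C$ such that
\begin{align*}
\|u_r-u_\infty\|_{L^2(B)}\le C|\log r|^{-\frac1{2m-2}},\qquad
|\langle T_{u_r}-T_\infty,\zeta\rangle|\le C|\log r|^{-\frac1{2m-2}}\|d\zeta\|_{L^\infty}
\end{align*}
for all small $r>0$ and all $\zeta\in\mathcal D^{2m-2}(B)$.
\end{thm}

A map into a projective algebraic variety is in particular a map into $\cp^n$, which is a tamed target with the Fubini--Study form. Theorems \ref{thm map} and \ref{thm cone} therefore contain Theorems 1.1 and 1.2 of R.~Caniato and T.~Rivi\`ere \cite{CR}. They also give the extension to almost K\"ahler targets that is posed as a problem in \cite[Section 1.4]{CR}.

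For projective targets, the case $m=2$ goes back to T.~Rivi\`ere and G.~Tian \cite{RT}. The proof in \cite{CR} uses meromorphic projections of the domain and of the target to slice $T_u$ into rectifiable curves that are almost $J$-holomorphic. It establishes a Morrey decay on these curves, deduces uniqueness of the tangent cone, and finally recovers the tangent map from localized versions of $T_u$. We know of no other complete proof in all dimensions. For instance, the recent paper \cite{Can} on the singular set of these maps takes both uniqueness statements from \cite{CR}.

Neither statement follows from monotonicity alone. B.~White \cite{White} found energy-minimizing maps with several tangent maps at a point, although L.~Simon \cite{Simon} had proved uniqueness for minimizers at isolated singularities when the target is analytic. C.~O.~Kiselman \cite{Kis} found closed positive currents with several tangent cones. Uniqueness does hold for positive \emph{integral} $(p,p)$-cycles, by a theorem of C.~Bellettini \cite{Bel}. It also holds for closed positive currents in $\C^m$ whose mass ratio satisfies a Dini type condition, by M.~Blel, J.-P.~Demailly and M.~Mouzali \cite{BDM}.

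The work closest to ours in method is that of D.~Pumberger and T.~Rivi\`ere. In \cite[Theorem 1 and Proposition 2]{PR} they state a power rate of convergence, and uniqueness of tangent maps, for smooth $J$ and tamed targets. They observe that monotonicity gives $u$ finite energy on almost every pseudoholomorphic disc through $x_0$, and we use the same observation for flat discs. They then integrate over all discs an inequality which bounds the energy at radius $r$ by $\delta$ times the energy at radius $2r$. This step needs a constant $\delta<1$ independent of the disc, and such a constant need not exist.

\begin{exm}\label{example}
Let $u(z_1,z_2):=[z_1:z_2^2]\in\cp^1$. On the line $z\mapsto(az,z)$, with $a\ne0$, this is the map $z\mapsto[a:z]$. Its energy on $\{|z|<r\}$ is a fixed multiple of $r^2/(|a|^2+r^2)$. For every $r$, the ratio of the energies at radii $r$ and $2r$ tends to $1$ as $a\to0$.
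\end{exm}

\subsection{Key ideas of the two proofs}
Let $R(x):=x$ and $K(x):=ix$ be the generators of dilations and of rotations along the Hopf circles $\theta\mapsto e^{i\theta}x$. Monotonicity shows that $|Ru|^2+|Ku|^2$ is integrable against the scale invariant measure $|x|^{-2m}dx$. Uniqueness of the tangent map would follow if $|Ru|$ were integrable too. Up to an integrable error, the Cauchy--Riemann equation reads
\begin{align*}
Ru=-J_N(u)Ku.
\end{align*}
Now $Ku$ has mean zero on each Hopf circle. So the mean of the right-hand side is bounded by the oscillation of $u$ on the circle times the size of $Ku$, and this is \emph{quadratic} in $Ku$. The circle average of $u$ therefore has an integrable radial derivative, and Theorem \ref{thm map} follows. The complete argument consists of Sections \ref{sec mono} and \ref{sec circles} and subsection \ref{sec map}.

The tangent cone also records the energy lost in the weak limit, so Theorem \ref{thm cone} needs more. We consider the symplectic area of $u$ on the disc $\{zx:|z|<1\}$ as a function of $x$. On discs of small energy it obeys an isoperimetric inequality. Discs of large energy, as in Example \ref{example}, are controlled all at once by the Sobolev inequality in the variable $x$. This gives a \L ojasiewicz type inequality, from which we conclude as in \cite{Simon}.

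The individual tools are classical. The monotonicity formula is a perturbation of Lelong's \cite{Lelong}, and versions of it appear in \cite{PR,BT,CR}. Comparing a map with its means on circles is a standard device in the study of punctures and necks in dimension two, as in \cite{SU}. Lemmas \ref{lem iso} and \ref{lem gradient} are weak forms of the isoperimetric inequality and of the first variation formula for the symplectic action (see \cite[Chapter 4]{MS}). We prove all of these in the form we need. Apart from basic facts on Sobolev spaces and differential forms, we quote only Wente's inequality, and only for Theorem \ref{thm cone}.

\subsection{Further comments and questions}
The regularity of $J$ enters only through the bound $|J(x)-J(0)|\le\Lambda|x|$ at the point under study, and no regularity theory for $u$ is used. We do not claim that the logarithmic rate is optimal, and our argument does not give the power rate stated in \cite{PR}. It also says nothing about the size of the singular set, for which we refer to \cite{Can}.

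\section{Almost monotonicity of the energy}\label{sec mono}

From now on $u$ is as in Theorem \ref{thm map}, and we work in a chart centred at $x_0$, with the Euclidean metric. Linear changes of coordinates commute with dilations, so we may assume that $J(0)$ is multiplication by $i$. Then $|J(x)-i|\le\Lambda|x|$ near $0$, in operator norm. For a.e.\ $x$ and every $X\in\C^m$, the Cauchy--Riemann equation gives
\begin{align}\label{CR}
|du(iX)-J_N(u)\,du(X)|\le\Lambda|x|\,|X|\,|du|,
\end{align}
where $|du|$ is the Hilbert--Schmidt norm. Replacing $u$ by $u_\rho$ replaces $\Lambda$ by $\rho\Lambda$. So we may assume that $u\in W^{1,2}(B,N)$, and that $\Lambda\le1$ is so small that, by \eqref{CR}, the closed $L^1$ form $\Theta:=u^*\omega$ satisfies
\begin{align}\label{positivity}
\big|\Theta(X,iX)-|du(X)|^2\big|\le\frac{1}{4m}|x|\,|X|^2|du|^2\qquad\text{a.e. in }B.
\end{align}
We write $Ru:=du(R)$ and $Ku:=du(K)$, where $R(x)=x$ and $K(x)=ix$, and we set
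\begin{align*}
q:=|Ru|^2+|Ku|^2,\qquad\eta:=|x|^3|du|^2.
\end{align*}
Taking $X=R$ and $X=K$ in \eqref{positivity}, we obtain
\begin{align}\label{area energy}
|2\Theta(R,K)-q|\le\eta.
\end{align}

We denote by $\|\cdot\|_p$ the norm of $L^p(B)$. The letter $C$ stands for constants that depend only on $m$, the embedded target and $\|du\|_2$. If $f$ is a function or a differential form on $B$ and $0<r\le1$, then $f_r$ is its pull-back to $B$ under $x\mapsto rx$. For a function $f\ge0$ we have $\|f_r\|_1=r^{-2m}\int_{B_r}f$, and so by Fubini's theorem
\begin{align}\label{fubini}
2m\int_0^1\|f_t\|_1\,\frac{dt}{t}=\int_B\big(|x|^{-2m}-1\big)f\,dx.
\end{align}
For $f\in W^{1,2}(B)$ and $0<s<r\le1$, approximation by smooth functions gives
\begin{align}\label{radial}
f_r-f_s=\int_s^r(Rf)_t\,\frac{dt}{t}\qquad\text{in }L^2(B).
\end{align}

\begin{prop}[Consequences of almost monotonicity]\label{prop mono}
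For $0<r\le1$ we have $\|du_r\|_2\le C$ and $\|\eta_r\|_1\le Cr$. Moreover, the quantities
\begin{align*}
g(r):=\|q_r\|_1+r,\qquad G(r):=\int_0^rg(t)\,\frac{dt}{t}
\end{align*}
are finite and tend to $0$ as $r\to0^+$.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_{2m}$ be the standard real basis of $\C^m$, and put
\begin{align*}
\tau:=\frac12\sum_{a=1}^{2m}\Theta(e_a,ie_a),\qquad\vartheta(r):=r^{2-2m}\int_{B_r}\tau.
\end{align*}
By \eqref{positivity}, $\frac14|du|^2\le\tau\le|du|^2$. The equation $d\Theta(e_b,e_a,ie_a)=0$ reads
\begin{align*}
\partial_{e_b}\Theta(e_a,ie_a)=\partial_{e_a}\Theta(e_b,ie_a)-\partial_{ie_a}\Theta(e_b,e_a).
\end{align*}
Sum over $a$. The two terms on the right contribute equally, because $(ie_a)_a$ is also an orthonormal basis. Hence $\partial_{e_b}\tau=\sum_a\partial_{e_a}\Theta(e_b,ie_a)$ in the sense of distributions. We test this with $\varphi(|x|)x_b$, where $\varphi\in C_c^\infty([0,1))$ is constant near $0$, and sum over $b$:
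\begin{align*}
\int_B\big(2m\varphi+|x|\varphi'\big)\tau=\int_B\Big(2\varphi\tau+\frac{\varphi'}{|x|}\Theta(R,K)\Big).
\end{align*}
Let $\varphi$ tend to the characteristic function of $[0,r]$. We find that $\vartheta$, which is locally absolutely continuous on $(0,1]$, satisfies
\begin{align}\label{lelong}
\vartheta'(r)=r^{-2m}\int_{\partial B_r}\Theta(R,K)\qquad\text{for a.e. }r\in(0,1).
\end{align}

By \eqref{positivity}, $\Theta(R,K)\ge-|x|^3\tau$. Therefore
\begin{align*}
\vartheta'\ge-r^{3-2m}\int_{\partial B_r}\tau=-r\vartheta'-(2m-2)\vartheta,
\end{align*}
which means that $(1+r)^{2m-2}\vartheta(r)$ is non-decreasing. It follows that $\|du_r\|_2^2\le4\vartheta(r)\le C$ and $\|\eta_r\|_1\le r\|du_r\|_2^2\le Cr$. By \eqref{fubini}, $|x|^{-2m}\eta$ is then integrable on $B$. Integrating \eqref{lelong} over $(s,1)$, using \eqref{area energy} and $\vartheta(s)\ge0$, and letting $s\to0^+$, we get
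\begin{align*}
\int_B|x|^{-2m}q\le2\vartheta(1)+\int_B|x|^{-2m}\eta<+\infty.
\end{align*}
Hence $\|q_r\|_1\le\int_{B_r}|x|^{-2m}q\to0$. Finally $G(1)<+\infty$ by \eqref{fubini}, and so $G(r)\to0$.
\end{proof}

\section{Averages along Hopf circles}\label{sec circles}

If $f$ is a function or a form on $B$, we let $\bar f$ be the mean of its pull-backs under the rotations $x\mapsto e^{i\theta}x$. For a function,
\begin{align*}
\bar f(x)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}x)\,d\theta.
\end{align*}
These rotations are isometries of $B$ that commute with dilations and preserve $R$ and $K$. Thus $\|\bar f\|_1\le\|f\|_1$, with equality for non-negative functions. Moreover, averaging commutes with $f\mapsto f_r$, with $d$, and with the interior products $\iota_R$ and $\iota_K$.

\begin{lem}[The averaged equation is quadratic]\label{lem circles}
Almost everywhere in $B$,
\begin{align}\label{quadratic}
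\overline{|u-\bar u|^2}\le\bar q\qquad\text{and}\qquad|R\bar u|\le C\bar q+\bar\eta+|x|.
\end{align}
Consequently, for $0<s<r\le1$,
\begin{align}\label{cauchy}
\|u_r-\bar u_r\|_2^2\le g(r)\qquad\text{and}\qquad\|\bar u_r-\bar u_s\|_1\le CG(r).
\end{align}
\end{lem}

\begin{proof}
By Fubini's theorem, for a.e.\ $x$ the loop $\theta\mapsto u(e^{i\theta}x)$ belongs to $W^{1,2}(S^1,\R^k)$ and has derivative $(Ku)(e^{i\theta}x)$. Hence $\overline{Ku}=0$, and the Poincar\'e inequality on $S^1$ gives
\begin{align*}
\overline{|u-\bar u|^2}\le\overline{|Ku|^2}\le\bar q.
\end{align*}

Choose a Lipschitz map $I:\R^k\to\R^{k\times k}$ such that $I(y)V=J_N(y)V$ for $y\in N$ and $V\in T_yN$. Take $X=R$ in \eqref{CR} and apply the isometry $J_N(u)$. This gives
\begin{align}\label{radial equation}
|Ru+I(u)Ku|\le|x|^2|du|\le\eta+|x|.
\end{align}
The matrix $I(\bar u)$ is constant on each Hopf circle, so $I(\bar u)Ku$ has mean zero. By the Cauchy--Schwarz inequality,
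\begin{align*}
\big|\overline{I(u)Ku}\big|=\big|\overline{(I(u)-I(\bar u))Ku}\big|\le C\Big(\overline{|u-\bar u|^2}\Big)^{1/2}\Big(\overline{|Ku|^2}\Big)^{1/2}\le C\bar q.
\end{align*}
Since $R\bar u=\overline{Ru}$, averaging \eqref{radial equation} completes the proof of \eqref{quadratic}.

We now rescale \eqref{quadratic} and integrate over $B$. The first inequality gives $\|u_r-\bar u_r\|_2^2\le\|q_r\|_1$. The second, with Proposition \ref{prop mono}, gives $\|(R\bar u)_t\|_1\le Cg(t)$. Then \eqref{cauchy} follows from \eqref{radial} applied to $\bar u$.
\end{proof}

The reader interested only in the tangent map may now go to subsection \ref{sec map}.

\section{A \L ojasiewicz type estimate}

This section is needed only for Theorem \ref{thm cone}. We use two standard facts. The first is the homotopy formula: if $\beta$ is a distributionally closed form on $B$ with $L^1$ coefficients, then
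\begin{align}\label{homotopy}
\beta_r-\beta_s=d\int_s^r(\iota_R\beta)_t\,\frac{dt}{t},\qquad0<s<r\le1.
\end{align}
For smooth $\beta$ this is Cartan's formula integrated in $t$, and the general case follows by mollification. The second is Wente's inequality (\cite{Wente}, see also \cite[Appendix]{BC}): if $\disc\subset\C$ is the unit disc and $f_1,f_2,f_3\in W^{1,2}_0(\disc)\cap L^\infty(\disc)$, then
\begin{align}\label{wente}
\Big|\int_\disc f_1\,df_2\wedge df_3\Big|\le C\|df_1\|_{L^2(\disc)}\|df_2\|_{L^2(\disc)}\|df_3\|_{L^2(\disc)}
\end{align}
with a universal constant $C$.

\subsection{Two lemmata on the area of discs}
Define two functions on $B$ by
\begin{align*}
E:=\int_0^1\bar q_t\,\frac{dt}{t},\qquad\mu:=2\int_0^1\big(\overline{\Theta(R,K)}\big)_t\,\frac{dt}{t}.
\end{align*}
By Proposition \ref{prop mono} and \eqref{area energy}, both integrals converge absolutely in $L^1(B)$. The functions $E_r$ and $\mu_r$ are given by the same integrals taken over $(0,r)$. Hence
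\begin{align}\label{E mu}
\|E_r\|_1=G(r)-r,\qquad\|E_r-\mu_r\|_1\le Cr.
\end{align}
As the next proof shows, $E(x)$ and $\mu(x)$ are, up to constant factors, the energy and the symplectic area of $u$ on the disc $\{zx:z\in\disc\}$.

\begin{lem}[Isoperimetric inequality]\label{lem iso}
Almost everywhere in $B$,
\begin{align*}
|\mu|\le C\big(E-E_{1/2}+E^{3/2}\big).
\end{align*}
\end{lem}

\begin{proof}
By Fubini's theorem, for a.e.\ $x\in B$ we have $E(x)<+\infty$, and the map $v(z):=u(zx)$ lies in $W^{1,2}_{loc}(\disc\smallsetminus\{0\},N)$ with
\begin{align*}
t\,\partial_tv=(Ru)(zx),\qquad\partial_\theta v=(Ku)(zx),\qquad z=te^{i\theta}.
\end{align*}
Fix such an $x$ and let $A:=\{1/2<|z|<1\}$. In polar coordinates we find
\begin{align*}
\int_\disc|dv|^2=2\pi E(x),\qquad\int_A|dv|^2=2\pi\big(E-E_{1/2}\big)(x),\qquad\int_\disc v^*\omega=\pi\mu(x).
\end{align*}
Since $v$ is bounded and has finite energy, it belongs to $W^{1,2}(\disc,N)$.

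Extend $\omega$ to a smooth compactly supported form $\sum_{a<b}\omega_{ab}\,dy^a\wedge dy^b$ on $\R^k$, not necessarily closed. Fix $\chi\in C_c^\infty(\disc)$ with $\chi=1$ on $\disc\smallsetminus A$. Let $c$ be the mean of $v$ on $A$, and put $w:=c+\chi(v-c)$. Then $w=v$ outside $A$, and $\int_A|dw|^2\le C\int_A|dv|^2$ by the Poincar\'e inequality on $A$. Therefore
\begin{align*}
\Big|\int_\disc v^*\omega-\int_\disc w^*\omega\Big|\le C\int_A|dv|^2.
\end{align*}
Since $w-c$ has compact support, $\int_\disc dw^a\wedge dw^b=0$. So \eqref{wente} gives
\begin{align*}
\Big|\int_\disc w^*\omega\Big|=\Big|\sum_{a<b}\int_\disc\big(\omega_{ab}(w)-\omega_{ab}(c)\big)\,dw^a\wedge dw^b\Big|\le C\|dw\|_{L^2(\disc)}^3\le CE(x)^{3/2}.
\end{align*}
Adding the last two estimates proves the lemma.
\end{proof}

\begin{lem}[First variation of the area]\label{lem gradient}
The function $\mu$ belongs to $W^{1,1}(B)$, and $\|d\mu_r\|_1\le Cg(r)^{1/2}$ for $0<r\le1$.
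\end{lem}

\begin{proof}
The form $\bar\Theta$ is closed and invariant under the flow of $K$. By Cartan's formula, the $1$-form $\alpha:=\iota_K\bar\Theta$ is distributionally closed. Since $\alpha_r$ is the circle average of $\iota_K(u_r^*\omega)$, Proposition \ref{prop mono} gives
\begin{align*}
\|\alpha_r\|_1\le C\|Ku_r\|_2\|du_r\|_2\le Cg(r)^{1/2}.
\end{align*}
In particular $\alpha_s\to0$ in $L^1(B)$ as $s\to0^+$. Also $\iota_R\alpha=-\overline{\Theta(R,K)}$. We apply \eqref{homotopy} to $\alpha$ and let $s\to0^+$. The result is $d\mu_r=-2\alpha_r$, which proves both claims.
\end{proof}

\subsection{The estimate and its proof}

\begin{prop}\label{prop loj}
There is $r_0\in(0,1)$ such that
\begin{align}\label{loj}
G(r)^{1-\frac1{2m}}\le Cg(r)^{1/2}\qquad\text{for }0<r\le r_0.
\end{align}
Consequently, for $0<r<r_0$,
\begin{align}\label{length}
\int_0^rg(t)^{1/2}\,\frac{dt}{t}\le C\Big(\log\frac{r_0}{r}\Big)^{-\frac1{2m-2}}.
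\end{align}
\end{prop}

\begin{proof}
Let $p:=2m/(2m-1)\in(1,2)$. We claim that
\begin{align}\label{pointwise}
E\le C\big(E-E_{1/2}+|E-\mu|+|\mu|^p\big)\qquad\text{a.e. in }B.
\end{align}
By Lemma \ref{lem iso}, $E\le C_0(E-E_{1/2}+|E-\mu|+E^{3/2})$ for some constant $C_0$. Where $E\le\varepsilon:=(2C_0)^{-2}$, the last term can be absorbed in the left-hand side. Where $|\mu|\le E/2$, we have $E\le2|E-\mu|$. At all remaining points $|\mu|>E/2>\varepsilon/2$, and so $E\le2|\mu|\le C|\mu|^p$. This proves \eqref{pointwise}.

We rescale \eqref{pointwise} by $r$ and integrate over $B$. Since $\|q_t\|_1\le2^{2m}\|q_r\|_1$ for $r/2\le t\le r$, we have
\begin{align*}
\|E_r-E_{r/2}\|_1=\int_{r/2}^r\|q_t\|_1\,\frac{dt}{t}\le Cg(r).
\end{align*}
The Sobolev embedding $W^{1,1}(B)\subset L^p(B)$, together with \eqref{E mu} and Lemma \ref{lem gradient}, gives
\begin{align*}
\|\mu_r\|_p\le C\big(\|\mu_r\|_1+\|d\mu_r\|_1\big)\le C\big(G(r)+g(r)^{1/2}\big).
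\end{align*}
Using \eqref{E mu} again, and $r\le g(r)$, we arrive at
\begin{align*}
G(r)\le C\big(g(r)+G(r)^p+g(r)^{p/2}\big).
\end{align*}
Both $G$ and $g$ tend to $0$ with $r$, and $1<p<2$. Hence $G(r)\le Cg(r)^{p/2}$ for all small $r$, which is \eqref{loj}.

The function $G$ is positive and of class $C^1$ on $(0,1)$, with $tG'(t)=g(t)$. For $t\le r_0$, inequality \eqref{loj} therefore gives
\begin{align*}
\frac{g^{1/2}}{t}=\frac{G'}{g^{1/2}}\le C\big(G^{\frac1{2m}}\big)'
\qquad\text{and}\qquad
-\big(G^{\frac1m-1}\big)'=\frac{m-1}{m}\,\frac{g}{t\,G^{2-\frac1m}}\ge\frac1{Ct}.
\end{align*}
Integrating the first inequality over $(0,r)$ bounds the left-hand side of \eqref{length} by $CG(r)^{1/(2m)}$. Integrating the second over $(r,r_0)$ gives $G(r)\le C(\log(r_0/r))^{-m/(m-1)}$. Together these prove \eqref{length}.
\end{proof}

\section{Proof of the main theorems}

Since $u_r(x)=u_{\rho r}(x/\rho)$, convergence of the blow-ups on $B$ implies their convergence on every ball $B_\rho$. The same is true of the currents $T_{u_r}$. So it is enough to work on $B$, under the normalizations of Section \ref{sec mono}. The initial dilation made there affects the rates in Theorem \ref{thm cone} only through the constant and the range of $r$.

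\subsection{Uniqueness of the tangent map}\label{sec map}
Recall from Proposition \ref{prop mono} that $g(r)$ and $G(r)$ tend to $0$. By the second inequality in \eqref{cauchy}, $\bar u_r$ converges in $L^1(B)$ to some map $u_\infty$ as $r\to0^+$. By the first, $u_r$ converges in $L^1(B)$ to the same map. The maps $u_r$ take values in the compact set $N$, so $u_\infty$ does too, and the convergence holds in $L^2(B)$. Since $\|du_r\|_2\le C$, it also holds weakly in $W^{1,2}(B)$. This proves Theorem \ref{thm map}.\qed

\subsection{Uniqueness of the tangent cone and the rate of convergence}
By Proposition \ref{prop mono},
\begin{align*}
\|(Ru)_t\|_2\le g(t)^{1/2},\qquad\|(\iota_R\Theta)_t\|_1\le C\|(Ru)_t\|_2\|du_t\|_2\le Cg(t)^{1/2}.
\end{align*}
Let $0<s<r<r_0$ and $\zeta\in\mathcal D^{2m-2}(B)$. We apply \eqref{radial} to $u$ and \eqref{homotopy} to $\Theta$, and we integrate by parts in the latter. This gives
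\begin{align*}
\|u_r-u_s\|_2&\le\int_0^rg(t)^{1/2}\,\frac{dt}{t},\\
|\langle T_{u_r}-T_{u_s},\zeta\rangle|=\Big|\int_B(\Theta_r-\Theta_s)\wedge\zeta\Big|&\le C\|d\zeta\|_{\infty}\int_0^rg(t)^{1/2}\,\frac{dt}{t}.
\end{align*}
By \eqref{length}, the integral on the right is $O(|\log r|^{-1/(2m-2)})$. The currents $T_{u_r}$ have uniformly bounded mass in $B$, because $\|\Theta_r\|_1\le C$. Hence the whole family converges weakly to a cycle $T_\infty$ of finite mass as $r\to0^+$. Letting $s\to0^+$ in the last two inequalities gives the stated rates. This proves Theorem \ref{thm cone}.\qed

\end{document}
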